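\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Abelian covers and non-nilpotent subsets]{Abelian covers and non-nilpotent subsets of finite groups of Lie type of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\begin{abstract}
For a finite group $H$, let $\omega_c(H)$ be the largest size of a subset in which no two elements generate a nilpotent group of class at most $c$. Let $G$ be a simple algebraic group with a Frobenius endomorphism $F$ of level $q$, and let $N$ be the number of $F$-stable maximal tori of $G$. We prove the conjecture of Azad, Britnell and Gill that $DN\le\omega_\infty(G^F)\le\omega_1(G^F)\le EN$ for absolute positive constants $D$ and $E$. We show further that $\omega_c(G^F)=N(1+\kappa q^{-1}+O(q^{-2}))$, uniformly in $c$ and in the rank, for an explicit $\kappa\in\{0,1,2\}$.

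For every $G$ and all sufficiently large $q$, we determine $\omega_\infty(G^F)$ exactly. The answer can depend on the isogeny type of $G$, and need not be a polynomial in $q$.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $H$ be a finite group and let $c\in\mathbb{Z}^+\cup\{\infty\}$. Following Azad, Britnell and Gill \cite{abg}, we use \emph{$c$-nilpotent} to mean nilpotent of class at most $c$.

\subsection{Non-nilpotent subsets and covers}

Write $\omega_c(H)$ for the largest size of a subset of $H$ in which no two distinct elements generate a $c$-nilpotent group. Write $\sigma_c(H)$ for the least number of $c$-nilpotent subgroups with union $H$. Then
\begin{equation}\label{e: chain}
\omega_\infty(H)\le\omega_c(H)\le\sigma_c(H)\le\sigma_1(H).
\end{equation}
The equality $\omega_c(H)=\sigma_c(H)$ says that $H$ has a \emph{$2$-minimal} $c$-nilpotent cover in the sense of \cite{abg}.

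\subsection{Results and structure}

Throughout, $G$ is a simple linear algebraic group of rank $r$ over an algebraically closed field $K$ of characteristic $p>0$, with root system $\Phi$ and Weyl group $W$. We let $F$ be a Frobenius endomorphism of $G$ of level $q$. The Suzuki and Ree groups are included; for them $q$ is an odd power of $\sqrt p$. The number of $F$-stable maximal tori of $G$ is $N=q^{|\Phi|}$. Constants implied by the $O$-notation are absolute.

The main theorem of \cite{abg} gives $D_rN\le\omega_\infty(G^F)\le E_rN$, with positive constants depending on $r$. Conjecture~1.3 of that paper asserts that the constants can be made absolute, and that the upper bound holds for $\omega_1$ too. Our first result proves this, and also bounds the size of an abelian cover.

\begin{thm}\label{thm: conjecture}
There are absolute constants $D,E>0$ such that, for all $G$ and $F$,
\[
DN\le\omega_\infty(G^F)\le\cdots\le\omega_1(G^F)\le\sigma_1(G^F)\le EN.
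\]
\end{thm}

Both constants may be taken to tend to $1$ as $q$ grows, and we can identify the next term. Set $\kappa=0$ for the Suzuki and Ree groups. In all other cases let $\kappa\in\{1,2\}$ be the number of root lengths in $\Phi$.

\begin{thm}\label{thm: asymptotic}
For all $G$, $F$ and $c$, each of $\omega_c(G^F)$ and $\sigma_c(G^F)$ is equal to
\[
N\Bigl(1+\frac{\kappa}{q}+O\Bigl(\frac1{q^2}\Bigr)\Bigr).
\]
\end{thm}

No estimate independent of $c$ can have a smaller error term: by \cite[Theorem~5.6]{abg}, the values of $\omega_1$ and $\omega_\infty$ for $\mathrm{PGU}_3(q)$ differ by $q^4+q$ when $2<q\equiv-1\pmod 3$, and here $N=q^6$. Factoring out a central subgroup preserves $\omega_\infty$ and does not increase $\sigma_1$. So both theorems hold also for $G^F/Z(G^F)$.

Our last result is an exact formula. Define
\begin{align*}
\cC&=\{C_G(s)^0\mid s\in G^F\text{ is semisimple}\},\\
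\cB&=\{(C,B)\mid C\in\cC,\ B\text{ is an $F$-stable Borel subgroup of }C\}.
\end{align*}
Let $\pi$ be the set of prime divisors of $|W|$ other than $p$, and let $|G^F|_\pi$ be the $\pi$-part of $|G^F|$.

\begin{thm}\label{thm: exact}
For every $r$ there is a constant $q_0(r)$ such that
\[
\omega_\infty(G^F)=\sigma_\infty(G^F)=|\cB|
\]
in each of the following cases:
\begin{enumerate}
\item $q\ge q_0(r)\,|G^F|_\pi^4$;
\item $q\ge q_0(r)$, and either $G$ has type $A_r$, or $G$ is classical and $p=2$.
\end{enumerate}
For any fixed $G$, condition \textup{(1)} holds for all sufficiently large $q$.
\end{thm}

Section~\ref{s: lag} collects the facts we need about algebraic groups, and Section~\ref{s: tori} contains some estimates for maximal tori. The lower and upper bounds in Theorems~\ref{thm: conjecture} and~\ref{thm: asymptotic} are proved in Sections~\ref{s: lower} and~\ref{s: upper}. Theorem~\ref{thm: exact} is proved in Section~\ref{s: exact}. In Section~\ref{s: questions} we use it to answer Questions~6.1 and~6.2 of \cite{abg} in the negative, and we state what remains open.

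\subsection{Background results}

Azad, Iranmanesh, Praeger and Spiga \cite{aips} showed that $\omega_1(\GL_n(q))$ lies between absolute constant multiples of $q^{-n}|\GL_n(q)|$, and computed it for $q>n$. They observed that a similar lower bound for $\omega_1$ is available for the other classical groups, and asked for a corresponding upper bound. Theorem~\ref{thm: conjecture} supplies one. Our use of a generating function to estimate the size of a cover follows their treatment of $\GL_n(q)$.

The groups of twisted rank $1$ are treated exactly in \cite[Section~5]{abg}. That paper also announces a determination of $\omega_\infty(\GL_n(q))$ for $q>n$ by Britnell and Gill, which overlaps with case~(2) of Theorem~\ref{thm: exact}; we have not seen this work. The idea of covering $G^F$ by way of the groups in $\cC$ and their Sylow $p$-subgroups is taken from the proof of the upper bound in \cite{abg}. Gill, Kimeu and Short \cite{gks} proved that $\omega_\infty=\sigma_\infty$ for all symmetric groups, and that this equality fails for all but finitely many alternating groups.

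\section{Background on linear algebraic groups}\label{s: lag}

Unattributed facts in this section are standard, and may be found in \cite{carter,mt}. We let $H$ be an $F$-stable connected reductive subgroup of $G$ of maximal rank, with root system $\Psi$. We let $B$ be an $F$-stable Borel subgroup of $H$, with unipotent radical $U$. By a \emph{Levi subgroup} we mean the centralizer in $G$ of a torus.

\subsection{Regular elements and centralizers}

If $s\in H$ is semisimple, then $C_H(s)^0$ is reductive and contains every unipotent element of $C_H(s)$. Its maximal tori are the maximal tori of $H$ containing $s$, its roots are the $\alpha\in\Psi$ with $\alpha(s)=1$, and its index in $C_H(s)$ divides $|W|$.

\begin{prop}\label{p: counts}
The number of $F$-stable maximal tori of $H$ and the number of unipotent elements of $H^F$ both equal $q^{|\Psi|}$. The group $U^F$ is a Sylow $p$-subgroup of $H^F$ of order $q^{|\Psi|/2}$, and $B$ contains exactly $|U^F|$ maximal tori that are $F$-stable.
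\end{prop}

\begin{prop}[{\cite{steinberg}, \cite[Section 5.1]{carter}}]\label{p: regular}
A unipotent element of $H$ is regular if and only if it lies in a unique Borel subgroup of $H$. The regular unipotent elements form one conjugacy class, which meets $U^F$ and is dense in the set of unipotent elements. If $u\in U$ is regular, then $C_H(u)=Z(H)\times C_U(u)$. The group $G^F$ contains exactly $|G^F|/q^r$ regular unipotent elements.
\end{prop}

We also use the theorem of Springer and Lou \cite{springer,lou} that $C_U(u)$ is abelian for regular $u\in U$, in every characteristic.

\begin{prop}[{\cite[II.5.16]{ss}}]\label{p: normalize}
Every nilpotent $p'$-subgroup of $G^F$ normalizes a maximal torus of $G$.
\end{prop}

\begin{prop}[{Borel and Tits \cite{bt}; see \cite[30.3]{humphreys}}]\label{p: BT}
To each unipotent $u\in H$ one can attach a parabolic subgroup $P(u)$ of $H$ such that $u\in R_u(P(u))$ and $C_H(u)\le P(u)$. The construction commutes with $F$ and with conjugation in $H$.
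\end{prop}

Suppose that $g_1,g_2\in G^F$ have Jordan decompositions $g_i=s_iu_i$ and generate a nilpotent group. Then this group is the direct product of the $p'$-group $\langle s_1,s_2\rangle$ and the $p$-group $\langle u_1,u_2\rangle$. We use this without further comment.

\subsection{Maximal tori}

We have $|G^F|=Nq^r\prod_{i=1}^r(1-\epsilon_iq^{-m_i})$. Here the $\epsilon_i$ are roots of unity and the $m_i\ge2$ are the degrees of $W$, no value occurring more than twice. Hence $|G^F|/(Nq^r)$ is $1+O(q^{-2})$, and is bounded below by a positive absolute constant.

If $T$ is an $F$-stable maximal torus, then $F$ permutes the root subgroups of $T$. This gives a permutation $w_T$ of $\Phi$, the \emph{type} of $T$. It lies in a fixed coset $W\phi$, and is defined up to conjugation by $W$. Let $T_w$ be a torus of type $w$, and put
\[
\rho(w)=\frac{|G^F|}{N\,|T_w^F|}.
\]
The tori of type $w$ form one $G^F$-class, of size $|G^F|/(|T_w^F||C_W(w)|)$. So for any function $h$ on $W\phi$ that is invariant under conjugation by $W$,
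\begin{equation}\label{e: average}
\sum_T h(w_T)=N\,\E[\rho h],
\end{equation}
where $T$ runs over the $F$-stable maximal tori and $\E$ is the average over $W\phi$. We also have $(q-1)^r\le|T_w^F|\le(q+1)^r$.

\subsection{Classical groups}\label{s: classical}

Suppose that $r\ge9$, so that $G$ is classical and $q$ is an integer. When $p=2$, types $B_r$ and $C_r$ give isomorphic finite groups, so we assume that $p$ is odd in type $B_r$. Let $\hat G$ be the special linear, symplectic or connected orthogonal group of the same type as $G$, with the corresponding endomorphism $F$. Set $\epsilon=-1$ in the unitary case and $\epsilon=1$ otherwise.

Let $n=r+1$ in type $A$ and $n=r$ otherwise. We write roots in the usual way in terms of the weights $e_1,\dots,e_n$ of the natural module. The \emph{support} of a root is the set of indices that it involves. An element $w\in W\phi$ acts on the $e_i$ as a signed permutation; in type $A$ all the signs equal $\epsilon$. If $w$ is uniformly distributed, then so is its underlying permutation in $S_n$. The \emph{cycles} of $w$ are those of this permutation. We write $d_1,d_2,\dots$ for their lengths, and $k_d(w)$ for the number of cycles of length $d$.

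In $\hat G$, the group $T_w^F$ consists of the $t\in T_w$ with $(we_i)(t)=e_i(t)^q$ for all $i$. Such an element is specified by one parameter $\lambda_j\in Z_j$ for each cycle, where $Z_j\le K^\times$ is cyclic of order $q^{d_j}-\eta_j$ and $\eta_j=\pm1$. The $j$th cycle contributes the eigenvalues
\begin{equation}\label{e: eigenvalues}
\lambda_j^{(\epsilon q)^i}\ \text{ in type }A,\qquad \lambda_j^{\pm q^i}\ \text{ otherwise}\qquad(0\le i<d_j).
\end{equation}
In type $B$ there is one further eigenvalue $1$. In type $A$ we have $\eta_j=\epsilon^{d_j}$, and the determinant must be $1$. The contribution of the $j$th cycle to the determinant is then a homomorphism from $Z_j$ onto the group of $(q-\epsilon)$th roots of unity. In both $G$ and $\hat G$, the order of $T_w^F$ is $\prod_j(q^{d_j}-\eta_j)$, divided by $q-\epsilon$ in type $A$.

\section{Lemmas on maximal tori}\label{s: tori}

\begin{lem}\label{l: exp}
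Let $a_k\ge0$, and suppose that $\sum_{k\ge1}\max(a_k-1/k,0)\le a$. Then every coefficient of $\exp(\sum_k a_kz^k)$ is at most $\exp(a)$.
\end{lem}

\begin{proof}
Put $b_k=\max(a_k-1/k,0)$. The series is dominated, term by term, by $(1-z)^{-1}\exp(\sum_k b_kz^k)$, whose coefficients are at most $\exp(\sum_k b_k)$.
\end{proof}

For a signed permutation $w$ with cycle lengths $d_j$, put $\tau(w)=\prod_j(1-2^{-d_j})^{-1}$. Given numbers $y_1,y_2,\dots$, the average of $\prod_jy_{d_j}$ over $S_n$ is the coefficient of $z^n$ in $\exp(\sum_ky_kz^k/k)$. So Lemma~\ref{l: exp} shows that on $S_n$, for every $n$, we have $\E[\tau^2]=O(1)$ and $\E[2^{k_d}]\le3$. In particular
\begin{equation}\label{e: tail}
\PP(k_d>x)\le3\cdot2^{-x}.
\end{equation}

Let $f(w)$ be the number of roots fixed by $w$.

\begin{lem}\label{l: moments}
We have $\E[(\rho-1)^2]=O(q^{-2})$, $\E[f]=\kappa$ and $\E[f^2]=O(1)$. If $r\ge9$, then $\rho(w)=O(\tau(w))$.
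\end{lem}

\begin{proof}
If $r\le8$, then $\rho=1+O(q^{-1})$ by the bounds on $|T_w^F|$. If $r\ge9$, then expanding in powers of $q^{-1}$ gives
\[
\Bigl|\prod_j(1-\eta_jq^{-d_j})^{-1}-1\Bigr|\le\prod_j(1-q^{-d_j})^{-1}-1\le\frac2q\,\tau(w).
\]
Thus $\rho=1+O(\tau/q)$, and the assertions about $\rho$ follow.

If $\langle W,\phi\rangle$ acts on a finite set, then the average number of fixed points of an element of $W\phi$ is the number of $\phi$-stable $W$-orbits. On $\Phi$ this number is $\kappa$. On $\Phi\times\Phi$ it is bounded, since two roots of a classical system involve at most four indices.
\end{proof}

Let $\cL$ be the set of pairs $(C,B)$ in which $C$ is an $F$-stable Levi subgroup of semisimple rank $1$, and $B$ is an $F$-stable Borel subgroup of $C$.

\begin{lem}\label{l: rank one}
We have $|\cL|=q^{-1}N\,\E[\rho f]=N(\kappa q^{-1}+O(q^{-2}))$.
\end{lem}

\begin{proof}
The pairs in $\cL$ for which $B$ contains a given $F$-stable maximal torus $T$ correspond to the roots fixed by $w_T$. Each $B$ contains $q$ such tori, so the first equality follows from \eqref{e: average}. By Lemma~\ref{l: moments} and the Cauchy--Schwarz inequality, $\E[f\,|\rho-1|]=O(q^{-1})$, which gives the second.
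\end{proof}

\begin{lem}\label{l: character}
There is a constant $\delta=\delta(r)>0$ with the following property. Let $L$ be an $F$-stable Levi subgroup, let $S=Z(L)^0$, and let $T$ be an $F$-stable maximal torus of $L$. If $\chi$ is a root of $G$ with respect to $T$, or a difference of two roots, and $\chi$ is non-trivial on $S$, then $|\chi(S^F)|\ge\delta q$.
\end{lem}

\begin{proof}
Write $X(\cdot)$ for character groups, and let $k=|\chi(S^F)|$. Since $k\chi$ is trivial on $S^F$, we have $k\chi|_S=(F-1)\psi$ for some non-zero $\psi\in X(S)$. Give $X(T)\otimes\mathbb{R}$ a $W$-invariant inner product, and identify $X(S)\otimes\mathbb{R}$ with the orthogonal complement of the roots of $L$. The map $F$ multiplies lengths by $q$, and so $k\|\chi|_S\|\ge(q-1)\|\psi\|$. For given $r$ there are only finitely many possibilities for the lattice $X(S)$ and the vector $\chi|_S$. Hence $\|\psi\|/\|\chi|_S\|$ is bounded below in terms of $r$. Finally $q-1\ge q/4$, since $q\ge\sqrt2$.
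\end{proof}

\section{Lower bounds}\label{s: lower}

\subsection{Tight elements}

\begin{lem}\label{l: toral}
For $i=1,2$, let $(C_i,B_i)\in\cB$, where $C_i=C_G(s_i)^0$ with $s_i\in G^F$ semisimple. Let $u_i\in B_i^F$ be a regular unipotent element of $C_i$. If $\langle s_1u_1,s_2u_2\rangle$ is nilpotent and $s_1,s_2$ lie in a common maximal torus, then $(C_1,B_1)=(C_2,B_2)$.
\end{lem}

\begin{proof}
The common torus lies in $C_1$. So $s_2$ is a semisimple element of $C_1$ commuting with $u_1$, and Proposition~\ref{p: regular} gives $s_2\in Z(C_1)$. Thus $C_1\le C_2$, and by symmetry $C_1=C_2$. The $p$-group $\langle u_1,u_2\rangle$ lies in a Borel subgroup of $C_1$, which must equal both $B_1$ and $B_2$.
\end{proof}

\begin{defn}
A semisimple element is \emph{tight} if it belongs to every maximal torus that it normalizes. We write $\cB^*$ for the set of $(C,B)\in\cB$ such that $C=C_G(s)^0$ for some tight $s\in G^F$.
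\end{defn}

\begin{prop}\label{p: tight}
We have $\omega_\infty(G^F)\ge|\cB^*|$.
\end{prop}

\begin{proof}
For each pair in $\cB^*$ choose an element $su$ as in Lemma~\ref{l: toral}, with $s$ tight. If two of these generate a nilpotent group, then their semisimple parts normalize a maximal torus, by Proposition~\ref{p: normalize}, and so lie in it. By Lemma~\ref{l: toral} the two pairs coincide.
\end{proof}

\begin{lem}\label{l: levi}
If $q>|\Phi||W|/\delta(r)$, then every $F$-stable Levi subgroup $L$ is equal to $C_G(s)^0$ for some tight $s\in G^F$.
\end{lem}

\begin{proof}
Let $S=Z(L)^0$, and let $\alpha$ be a root that is non-trivial on $S$. By Lemma~\ref{l: character}, the proportion of $s\in S^F$ with $\alpha(s)^{|W|}=1$ is less than $1/|\Phi|$. So some $s\in S^F$ satisfies $C_G(s)^0=C_G(s^{|W|})^0=L$. If $s$ normalizes a maximal torus $T$, then $s^{|W|}\in T$. Hence $T\le L$, and $s\in Z(L)\le T$.
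\end{proof}

\subsection{Tight elements in large rank}

Let $r\ge9$, and let $q_1$ be a large absolute constant. We call $w\in W\phi$ \emph{good} if $k_d(w)\le q^{d/16}$ for all $d$, and $k_d(w)=0$ whenever $q^d<q_1$.

\begin{lem}\label{l: good}
The constant $q_1$ can be chosen so that the following holds. Let $w$ be good, and let $\Psi$ be either empty or equal to $\{\pm\alpha\}$ for a root $\alpha$ fixed by $w$. Then $T_w^F$ contains a tight element $s$ such that $C_G(s)^0$ has root system $\Psi$.
\end{lem}

\begin{proof}
We shall construct such an element $t$ in $\hat G$. In the orthogonal case $t$ will be a square in $T_w^F$, and so will lift to an $F$-fixed element of the spin group. In every case, therefore, $t$ lifts to an $F$-fixed element of the simply connected group. The image of this lift in $G$ serves as $s$, since isogenies preserve tightness and the values of roots.

For a prime $\ell\ne p$, let $\mu_\ell$ be the group of $\ell$th roots of unity in $K$, with generator $\zeta_\ell$. We claim that $t$ is tight if its set of eigenvalues contains no coset of any $\mu_\ell$. Indeed, if $t$ normalizes a maximal torus $T'$, then it permutes the weight spaces of $T'$ on the natural module, and these have dimension $1$. An orbit of length $k>1$ has $p\nmid k$, and contributes a factor $X^k-a$ to the characteristic polynomial. This yields a coset of $\mu_\ell$ for each prime $\ell\mid k$. So $t$ fixes every weight space, and $t\in C_{\hat G}(T')=T'$.

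\smallskip\noindent{\bf The support of $\alpha$.}
If $\Psi\neq\emptyset$, then the support of $\alpha$ is a union of cycles of $w$, and so $q^2\ge q_1$. If the support is $\{a\}$, we put $e_a(t)=1$. Otherwise we may assume, after changing signs, that $\alpha=e_a-e_b$. Then $w$ either fixes $e_a$ and $e_b$, or interchanges $e_a$ and $-e_b$. We put $e_a(t)=e_b(t)=\lambda$, where $\lambda^{12}\ne1$ and $\lambda$ is a square in the subgroup of $K^\times$ of order $q-1$ or $q+1$ respectively.

Let $\Lambda_0$ be the list of eigenvalues assigned so far, including the extra $1$ in type $B$. It has at most five entries, and contains no coset of any $\mu_\ell$. Among the roots supported within the support of $\alpha$, only $\pm\alpha$ are trivial on $t$.

\smallskip\noindent{\bf The other cycles.}
Number the remaining cycles so that $d_1\le d_2\le\cdots$. Outside type $A$, choose the $\lambda_j$ independently and uniformly among the squares in $Z_j$. In type $A$, choose $(\lambda_j)$ uniformly among the tuples that give $\det t=1$.

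Then $\lambda_j$ is uniformly distributed on a set of size at least $q^{3d_j/4}/4$, and this remains true after conditioning on any one $\lambda_i$ with $i<j$. This is clear outside type $A$. In type $A$ with at least three remaining cycles, any two parameters are independent and uniform on their groups $Z_j$. With at most two, the last cycle has length $d\ge(n-2)/2\ge4$, and each fibre of its determinant map has size at least $q^{d-1}/3\ge q^{3d/4}/3$; if there are two, each parameter separately is uniform on $Z_j$.

Let $\Lambda_j$ be the list $\Lambda_0$ extended by the eigenvalues \eqref{e: eigenvalues} of the first $j$ cycles, and write $d=d_j$. Since $w$ is good,
\[
|\Lambda_j|\le5+2\sum_{i\le d}iq^{i/16}\le7d^2q^{d/16}.
\]
Say that $t$ \emph{fails at $j$} if $\zeta\lambda_j$ equals an entry of $\Lambda_j$, other than the entry $\lambda_j$ itself, where $\zeta=1$ or $\zeta=\zeta_\ell$ with $\ell\le|\Lambda_j|$. This is a union of at most $|\Lambda_j|^2$ equations.

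An equation involving an entry of $\Lambda_{j-1}$ determines $\lambda_j$ in terms of at most one earlier parameter. An equation $\zeta\lambda_j=\lambda_j^{\pm q^i}$ has at most $\gcd(\pm q^i-1,\,q^d-\eta_j)$ solutions in $Z_j$. If $i=0$, the sign is negative and this number is at most $2$. If $0<i<d$, it divides one of $q^i\pm1$ and one of $q^{d-i}\pm1$, so it is at most $2q^{d/2}$. Each equation therefore holds with probability at most $8q^{-d/4}$. The probability that $t$ fails at some $j$ is at most
\[
\sum_{d:\ q^d\ge q_1}q^{d/16}\cdot49d^4q^{d/8}\cdot8q^{-d/4}=392\sum_{d:\ q^d\ge q_1}d^4q^{-d/16}.
\]
For large $q_1$ this is less than $1$, uniformly in $q\ge2$. Choose $t$ that fails at no $j$.

The map $x\mapsto x^{\epsilon q}$, together with inversion outside type $A$, generates a group of automorphisms of $K^\times$. This group preserves each $\Lambda_j$, permutes the cosets of each $\mu_\ell$, and is transitive on the entries coming from any one of the remaining cycles. So a coset of $\mu_\ell$ lying in $\Lambda_j$ but not in $\Lambda_{j-1}$ can be moved to one containing $\lambda_j$, and would cause a failure at $j$. Hence $t$ is tight. In the same way, no entry outside $\Lambda_0$ equals any other entry. So the roots trivial on $t$ are exactly those of $\Psi$.
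\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: conjecture}{\rm:} lower bound]
Fix an integer $h$ such that $2^h\ge q_1$ and $3\sum_{d>h}2^{-2^{d/16}}\le1/(6h)$. The proportion of elements of $S_n$ with no cycle of length at most $h$ is the coefficient of $z^n$ in $(1-z)^{-1}\exp(-\sum_{d\le h}z^d/d)$. As $n\to\infty$ it tends to $\exp(-\sum_{d\le h}1/d)$, which exceeds $1/(3h)$. By \eqref{e: tail}, there is an absolute constant $r_0\ge9$ such that $\PP(w\text{ is good})\ge1/(6h)$ for all $r\ge r_0$ and all $q$.

If $w$ is good, then
\[
|T_w^F|\le2q^r\prod_d(1+q^{-d})^{k_d(w)}\le2q^r\exp\Bigl(\sum_{d\ge1}2^{-15d/16}\Bigr),
\]
so $\rho(w)$ is bounded below by a positive absolute constant. By \eqref{e: average}, the number of tori of good type is at least a positive absolute constant times $N$. Each such torus $T$ gives a pair $(T,T)\in\cB^*$, by Lemma~\ref{l: good}. So Proposition~\ref{p: tight} proves the bound for $r\ge r_0$.

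If $r<r_0$ and $q$ exceeds a suitable absolute constant, then Lemma~\ref{l: levi} gives $|\cB^*|\ge N$. In the remaining cases $N$ is bounded, and $\omega_\infty(G^F)\ge1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: asymptotic}{\rm:} lower bound]
By \eqref{e: chain} it is enough to bound $\omega_\infty(G^F)$, and we may assume that $q$ exceeds any given absolute constant. If $r\le8$, then Lemma~\ref{l: levi} gives $|\cB^*|\ge N+|\cL|$, and Lemma~\ref{l: rank one} applies.

Let $r\ge9$ and $q\ge q_1$, and let $\beta$ be the indicator function of the set of $w$ that are not good. By \eqref{e: tail} we have $\E[\beta]\le3\sum_d2^{-q^{d/16}}=O(q^{-4})$. By Lemma~\ref{l: good}, the set $\cB^*$ contains $(T,T)$ for each $T$ of good type, and contains each $(C,B)\in\cL$ for which $B$ contains such a torus. Counting as in Lemma~\ref{l: rank one}, we obtain
\[
|\cB^*|\ge N-N\,\E[\rho\beta]+q^{-1}N\,\E[\rho f(1-\beta)].
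\]
Lemma~\ref{l: moments} and the Cauchy--Schwarz inequality give $\E[\rho\beta]=O(q^{-2})$ and
\[
\bigl|\E[\rho f(1-\beta)]-\kappa\bigr|\le\E[f\,|\rho-1|]+\E[f\beta]=O(q^{-1}).
\]
The result follows from Proposition~\ref{p: tight}.
\end{proof}

\section{Upper bounds}\label{s: upper}

\subsection{Covering unipotent elements}

Let $C$ be a connected reductive group with a Frobenius endomorphism $F$. Write $a(C)$ for the least number of abelian $p$-subgroups of $C^F$ that cover its unipotent elements, and let $\theta(C)$ be $a(C)$ divided by the number of these elements.

Factoring out an $F$-stable central subgroup of $C$ induces an $F$-equivariant bijection on unipotent elements. Two unipotent elements commute if and only if their images do, by the uniqueness of Jordan decomposition. So such a quotient has the same value of $\theta$.

Put $\xi(1)=1$, and $\xi(m)=\max(2,\sqrt m/16-2)$ for $m\ge2$.

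\begin{prop}\label{p: theta}
There is an absolute constant $\gamma\ge1$ such that $\theta(G)\le\gamma q^{-\xi(r)}$ for all simple $G$ and all $F$.
\end{prop}

\begin{proof}
We give two estimates, which together prove the result.

\smallskip\noindent{\bf The estimate $\theta(G)=O(q^{-r}+q^{-2})$.}
There are $N-|G^F|/q^r=O(Nq^{-2})$ non-regular unipotent elements in $G^F$. We cover these by cyclic groups.

Let $u\in G^F$ be regular unipotent, and let $U$ be the unipotent radical of the Borel subgroup containing it. Put $A_u=C_U(u)^F$. These groups are abelian, so $A_v=A_u$ for every regular $v\in A_u$. Let $U^*$ be the product of the non-simple root subgroups of $U$. The $U^F$-class of $u$ lies in $u(U^*)^F$, and so $|A_u|\ge|U^F:(U^*)^F|=q^r$.

Let $v\in A_u$, and let $a_\alpha$ and $b_\alpha$ be the coordinates of $u$ and $v$ at the simple roots, in a Chevalley parametrization. An element of $U$ is regular exactly when all these coordinates are non-zero. For adjacent simple roots $\alpha$ and $\alpha'$, the coordinate of $[u,v]$ at $\alpha+\alpha'$ is $\pm(a_\alpha b_{\alpha'}-a_{\alpha'}b_\alpha)$. Since the Dynkin diagram is connected, $b_\alpha/a_\alpha$ is independent of $\alpha$. Thus either $v$ is regular, or $v$ lies in the proper subgroup $A_u\cap U^*$. So $A_u$ contains at least $q^r/2$ regular elements, and there are at most $2Nq^{-r}$ groups $A_u$.

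\smallskip\noindent{\bf The estimate $\theta(G)=O(q^{2-\sqrt r/16})$ for $r\ge9$.}
We may take $G=\hat G$. Let $V$ be the natural module for $G^F$, over the field $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. Let $I$ be the full isometry group of $V$, or $\GL(V)$ in the linear case. Then $|I|=O(Nq^{r+1})$.

We first bound the number of elements with a large fixed space by the usual method of moments (compare \cite{fs}). Put $j=\lceil\sqrt r\rceil$. By Witt's lemma, the $I$-orbit of a $j$-tuple of vectors is determined by the linear relations among them and by the form they induce on $\F^j$. So $I$ has at most $|\F|^{2j^2}$ orbits on $V^j$. By the orbit-counting lemma, the number of elements of $I$ whose fixed space has dimension at least $4j$ is at most
\[
|I|\,|\F|^{2j^2-4j^2}\le|I|\,q^{-2r}=O(Nq^{1-r}).
\]
We cover the unipotent elements among these by cyclic groups.

Any other unipotent $u\in G^F$ has fewer than $4j$ Jordan blocks, so its minimal polynomial has degree $h\ge\sqrt r/8$. Let $X=u-1$, and let $J$ be the ideal generated by $X^2$ in the algebra $\F[u]$. We claim that $G^F$ contains at least $\frac12q^{h/2-2}$ elements of $1+J$. This is clear in the linear case, and whenever $h\le4$.

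In the other cases, let $y\mapsto y^*$ be the adjoint map on $\F[u]$. It is $\F_q$-linear, preserves $J$ and sends $u$ to $u^{-1}$. For $y\in1+J$, the element $y^*y^{-1}$ preserves the bilinear or Hermitian form. In the orthogonal case it also preserves the quadratic form $Q$. Indeed, for $y=\sum a_iu^i$ the expression
\[
Q(yv)=\sum_ia_i^2Q(v)+\sum_{i<k}a_ia_k(u^iv,u^kv)
\]
is unchanged when $u$ is replaced by $u^{-1}$, so that $Q(y^*v)=Q(yv)$. Thus $y\mapsto y^*y^{-1}$ is a homomorphism from $1+J$ onto a $p$-subgroup of $I$, at least half of which lies in $G^F$. The order of this subgroup is $q^b$, where $b$ is the $\F_q$-rank of the map $y\mapsto y^*-y$ on $J$.

Now $X^*=-X(1+X)^{-1}$. For odd $i$ with $3\le i\le h-2$, the lowest term of $(X^i)^*-X^i$ is $-2X^i$ if $p$ is odd, and $X^{i+1}$ if $p=2$. Hence $b\ge h/2-2$, and the claim follows.

For $z\in1+J$ we have $uz-1\in X+J$, and so $\F[uz]=\F[u]$. Partition the unipotent elements under consideration according to the algebra they generate. Each part generates an abelian $p$-group, and has size at least $\frac12q^{\sqrt r/16-2}$. So there are at most $2Nq^{2-\sqrt r/16}$ parts.
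\end{proof}

For $C\in\cC$, the group $C/Z(C)$ is, as an abstract group, the direct product of its simple components. An $F$-orbit of $d$ components contributes the fixed points of $F^d$, which has level $q^d$, on one of them. Taking products of covers, we obtain
\begin{equation}\label{e: product}
\theta(C)\le\prod\gamma\,q^{-d\,\xi(m)},
\end{equation}
with one factor for each $F$-orbit consisting of $d$ components of rank $m$.

\subsection{Summing over centralizers}

\begin{prop}\label{p: sum}
Let $\cC_2$ be the set of members of $\cC$ of semisimple rank at least $2$. Then $\sum_{C\in\cC_2}a(C)=O(Nq^{-2})$.
\end{prop}

\begin{proof}
By Proposition~\ref{p: counts}, $a(C)$ is $\theta(C)$ times the number of $F$-stable maximal tori of $C$. So
\begin{equation}\label{e: swap}
\sum_{C\in\cC_2}a(C)=\sum_T\ \sum_{T\le C\in\cC_2}\theta(C).
\end{equation}
Given $T$, the group $C$ is determined by its root system $\Psi$, which is $w_T$-stable. If $r\le8$, then the inner sum has boundedly many terms, each of which is $O(q^{-2})$ by \eqref{e: product}. So assume that $r\ge9$.

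\smallskip\noindent{\bf The possible root systems.}
We have $\Psi=\{\alpha\mid\alpha(s)=1\}$ for some $s\in T$. Since $K^\times$ is divisible, there are $t_1,\dots,t_n\in K^\times$ such that $\alpha(s)=\prod t_i^{a_i}$ for every root $\alpha=\sum a_ie_i$. Partition $\{1,\dots,n\}$ into \emph{blocks} by the relation $t_i=t_j$ in type $A$, and $t_i=t_j^{\pm1}$ otherwise. Each root in $\Psi$ is supported in one block. After changing signs, the roots supported in a block of size $b$ form one of the following \emph{standard systems}:
\begin{itemize}
\item the system $A_{b-1}$ of all $e_i-e_j$, which is empty if $b=1$;
\item if $G$ is not of type $A$ and $b\ge2$, the system $D_b$ of all $\pm e_i\pm e_j$;
\item if $G$ has type $B$ or $C$, the system $B_b$ or $C_b$ respectively.
\end{itemize}
Call any set of roots with such a block structure \emph{admissible}; its blocks are determined by the set. There are at most three standard systems of each rank, and each is invariant under permutations of the indices. The only reducible one is $D_2$.

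Let $W_n$ be $S_n$ in type $A$, and the group of all signed permutations otherwise. After replacing $w$ by $-w$ in the unitary case, $W\phi$ is a subset of $W_n$ containing at least half of its elements. For $w\in W_n$ and a $w$-stable admissible set $\Psi$, define
\[
\mu(w,\Psi)=\tau(w)\prod\gamma^2\,2^{-d\,\xi(m)},
\]
with one factor for each $w$-orbit of $d$ blocks carrying systems of rank $m>0$. Put $M_n=|W_n|^{-1}\sum_{(w,\Psi)}\mu(w,\Psi)$.

By \eqref{e: product} we have $\theta(C)\le\prod\gamma^2q^{-d\,\xi(m)}$, with the product over the same orbits. The second factor $\gamma$ allows for $D_2$, since $\xi(2)=2\xi(1)$. For $C\in\cC_2$ the exponents $d\,\xi(m)$ have sum at least $2$, and hence $\tau(w)\theta(C)\le4q^{-2}\mu(w,\Psi)$. By \eqref{e: average} and Lemma~\ref{l: moments}, the sum \eqref{e: swap} is $O(Nq^{-2}M_n)$. It remains to show that $M_n=O(1)$.

\smallskip\noindent{\bf A generating function.}
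Call $(w,\Psi)$ \emph{connected} if $w$ is transitive on the blocks. Every pair decomposes uniquely into connected pairs on disjoint sets of indices, and $\mu$ is multiplicative. Since $|W_n|$ is $n!$ or $2^nn!$, the exponential formula gives
\[
\sum_{n\ge0}M_nz^n=\exp\Bigl(\sum_{k\ge1}a_kz^k\Bigr),\qquad a_k=\frac1{|W_k|}\sum\mu(w,\Psi),
\]
where the last sum is over the connected pairs on $k$ indices. Those with $\Psi$ empty contribute $k^{-1}(1-2^{-k})^{-1}$ to $a_k$.

Now fix a standard system $\Psi_0$ of rank $m>0$ on $b$ indices, with stabilizer $\Gamma_0$ in $W_b$, and let $k=db$. The admissible sets made of $d$ copies of $\Psi_0$ form one $W_k$-orbit, with stabilizer $\Gamma=\Gamma_0\wr S_d$. A proportion $1/d$ of the elements $w\in\Gamma$ are transitive on the blocks. For a random such $w$, the permutation induced by $w^d$ on the first block is uniformly distributed in $S_b$. The cycles of $w$ are $d$ times as long as those of this permutation, so the average of $\tau(w)$ is at most the average of $\tau$ over $S_b$, which is $O(1)$. The contribution to $a_k$ is therefore $O(2^{-d\,\xi(m)})$. Hence
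\[
\sum_k\Bigl(a_k-\frac1k\Bigr)=\sum_k\frac1{k(2^k-1)}+O\Bigl(\sum_{m,d\ge1}2^{-d\,\xi(m)}\Bigr)=O(1).
\]
Every term on the left is positive, so Lemma~\ref{l: exp} gives $M_n=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: conjecture} and~\ref{thm: asymptotic}{\rm:} upper bounds]
Let $g=su$ be a Jordan decomposition in $G^F$, and let $C=C_G(s)^0$. Then $s\in Z(C)^F$ and $u\in C^F$. So $G^F$ is covered by the abelian groups $Z(C)^F\times A$, where $C\in\cC$ and $A$ runs over $a(C)$ suitable abelian $p$-subgroups of $C^F$. Thus $\sigma_1(G^F)\le\sum_{C\in\cC}a(C)$.

The tori in $\cC$ contribute at most $N$. The members of semisimple rank $1$ have abelian Sylow $p$-subgroups, and so contribute at most $|\cL|$. By Lemma~\ref{l: rank one} and Proposition~\ref{p: sum},
\[
\sigma_1(G^F)\le N\bigl(1+\kappa q^{-1}+O(q^{-2})\bigr).
\]
In view of \eqref{e: chain}, both theorems are now proved.
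\end{proof}

\section{Exact results for large fields}\label{s: exact}

The nilpotent groups $Z(C)^F\times R_u(B)^F$, for $(C,B)\in\cB$, cover $G^F$. Hence
\begin{equation}\label{e: cover}
\omega_\infty(G^F)\le\sigma_\infty(G^F)\le|\cB|.
\end{equation}
Lemma~\ref{l: levi} does not apply to members of $\cC$ that are not Levi subgroups. For these we shall choose the unipotent elements at random. We need two preliminary lemmas.

\begin{lem}\label{l: pairs}
In a finite group $X$, the pairs of $\pi$-elements that generate a nilpotent group fall into at most $|X|_\pi^2$ orbits under conjugation.
\end{lem}

\begin{proof}
We use induction on the size of an arbitrary set of primes $\pi$. Let $\ell\in\pi$. The $\ell$-parts of such a pair can be conjugated into a fixed Sylow $\ell$-subgroup, where there are at most $|X|_\ell^2$ possibilities for them. The $\ell'$-parts lie in the centralizer of the $\ell$-parts, and we apply the inductive hypothesis there.
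\end{proof}

The next lemma is a special case of a theorem of Richardson \cite{richardson}.

\begin{lem}\label{l: richardson}
Let $L$ be a connected reductive group, $\mathcal{O}$ a conjugacy class of $L$, and $t\in L$ a semisimple element. Then each orbit of $C_L(t)^0$ on $\mathcal{O}\cap C_L(t)$ is closed in $\mathcal{O}\cap C_L(t)$.
\end{lem}

\begin{proof}
Let $v\in\mathcal{O}\cap C_L(t)$, and identify $\mathcal{O}$ homeomorphically with $L/C_L(v)$. Since $t$ is semisimple, its fixed space on the tangent space at $v$ is the image of $\mathrm{Lie}(L)^t=\mathrm{Lie}(C_L(t)^0)$. So the orbit of $v$ is open in the fixed-point set of $t$. As all the orbits are open, they are also closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: exact}]
In case~(2), the description of root systems in the proof of Proposition~\ref{p: sum}, which is valid in every rank, shows that each member of $\cC$ is a Levi subgroup. So $\cB^*=\cB$ by Lemma~\ref{l: levi}, and the result follows from Proposition~\ref{p: tight} and \eqref{e: cover}.

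For the final assertion, the order formula shows that $|G^F|_{p'}$ divides $(q^k-1)^r$ for some even $k$ depending only on $r$. For fixed $p$ and $\pi$, the $\pi$-part of $p^a-1$ is at most a constant times $a$. So for fixed $G$, the number $|G^F|_\pi$ is at most a constant times $(\log q)^r$.

Now assume~(1). We choose one element for each pair in $\cB$, in such a way that the elements chosen for distinct pairs generate a non-nilpotent group. By \eqref{e: cover}, this suffices.

\smallskip\noindent{\bf Candidates.}
Let $C\in\cC$ have maximal torus $T$ and Weyl group $W_C$. The map $x\mapsto\prod_{w\in W_C}x^w$ sends $T$ into $Z(C)$, and hence into $Z(C)^0$. On $Z(C)$ it is the $|W_C|$th power map. So $Z(C)/Z(C)^0$ has exponent dividing $|W|$, and order at most $|W|^r$. Call $L=C_G(Z(C)^0)$ the \emph{envelope} of $C$. It is an $F$-stable Levi subgroup containing $C$, and $Z(L)^0=Z(C)^0$.

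For each $F$-stable Levi subgroup $L$, fix an $F$-fixed element $z_L\in Z(L)^0$ of order prime to $|W|$ such that $C_G(z_L)^0=L$. This is possible by Lemma~\ref{l: character}: a root that is non-trivial on $Z(L)^0$ takes at least $\delta q/|G^F|_\pi>|\Phi|$ values on the Hall $\pi'$-subgroup of $(Z(L)^0)^F$.

Suppose that $C=C_G(s)^0$ has envelope $L$. The $\pi'$-part of $s$ lies in $Z(C)^0\le Z(L)$, so the $\pi$-part $t$ of $s$ satisfies $C=C_L(t)^0$. A \emph{candidate} for $(C,B)$ is an element $z_Ltu$, where $t\in Z(C)^F$ is a $\pi$-element with $C=C_L(t)^0$, and $u\in B^F$ is a regular unipotent element of $C$. Note that $C_G(z_Lt)^0=C$.

Given a candidate, apply Proposition~\ref{p: BT} in $L$ to obtain $P=P(u)$. Since $t\in C_L(u)\le P$, some maximal torus of $P$ lies in $C$. So $P\cap C$ is a parabolic subgroup of $C$, with unipotent radical $R_u(P)\cap C$. This radical contains $u$, which therefore lies in every Borel subgroup of $P\cap C$. It follows that
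\begin{equation}\label{e: PC}
P\cap C=B\quad\text{and}\quad R_u(B)\le R_u(P).
\end{equation}
The regular unipotent elements of $C$ lying in $B$ are conjugate in $B$. Hence $P$ depends only on $(C,B)$. It is $F$-stable, and we call it the \emph{parabolic} of the pair.

\smallskip\noindent{\bf Reduction to one envelope and one parabolic.}
Suppose that $z_it_iu_i$ is a candidate for $(C_i,B_i)$, with envelope $L_i$, for $i=1,2$, and that these two elements generate a nilpotent group. We show that the envelopes agree, and that the parabolics agree.

By Proposition~\ref{p: normalize}, $z_1$ and $z_2$ normalize a maximal torus. Their orders are prime to $|W|$, so they lie in it and commute. By coprimality, $z_2$ also commutes with $t_1$ and $u_1$. Using the order of $z_2$ again, we find that $z_2\in C_G(z_1t_1)^0=C_1$. Then $z_2\in Z(C_1)$ by Proposition~\ref{p: regular}, and so $z_2\in Z(C_1)^0$. Thus $L_1\le C_G(z_2)^0=L_2$. By symmetry $L_1=L_2$; call this group $L$.

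Since $u_1$ commutes with $t_2$, it lies in $C_2$, and hence in the closure of the $C_2$-class of $u_2$. The same holds with the indices interchanged, so $u_1$ and $u_2$ are conjugate in $L$. By Lemma~\ref{l: richardson} they are conjugate in $C_2$. Thus $u_1$ is regular in $C_2$, and it lies in $B_2$ because $\langle u_1,u_2\rangle$ is a $p$-group. Hence $P(u_1)=P(u_2)$.

We may therefore fix $L$ and $P$, and consider only the pairs with this envelope and this parabolic. Write $z=z_L$ and $Q=R_u(P)$, and use bars for images in $P/Q$.

\smallskip\noindent{\bf A random choice.}
The group $Q^F$ permutes these pairs. Let $(C_i,B_i)$ be representatives of its orbits. For each $i$, fix an $F$-stable maximal torus $T_i\le B_i$ and an element $t_i$ as in the definition of a candidate. The images $\bar t_i$ are distinct. Indeed, if $\bar t_i=\bar t_j$, then $t_i$ and $t_j$ are conjugate under $Q^F$ by the Schur--Zassenhaus theorem, and \eqref{e: PC} gives $i=j$.

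Choose the $u_i$ independently, with $u_i$ uniform among the regular unipotent elements of $C_i$ lying in $B_i^F$. To each pair in the orbit of $(C_i,B_i)$, assign a $Q^F$-conjugate of $zt_iu_i$ that is a candidate for that pair. Define
\[
Y_i=\{\bar x\mid x\in C_{L^F}(u_i)\text{ is a $\pi$-element and }\langle t_i,x\rangle\text{ is nilpotent}\}.
\]
By Lemma~\ref{l: pairs}, the elements $x$ occurring here form at most $|G^F|_\pi^2$ orbits under $C_{L^F}(t_iu_i)$. The subgroup $C_{C_i}(u_i)$ has index at most $|W|$ in $C_L(t_iu_i)$, and lies in $Z(C_i)Q$. Moreover $Z(C_i)^0Q$ acts trivially on $P/Q$. Therefore, whatever the choice of $u_i$,
\[
|Y_i|\le M:=|W|^{r+1}|G^F|_\pi^2.
\]

Suppose that the elements assigned to two distinct pairs generate a nilpotent group. Write them as $zt_i'u_i'$ and $zt_j'u_j'$, where the pairs lie in orbits $i$ and $j$. If $\bar t_i\in\bar T_j$, then $\langle t_i',t_j'\rangle$ is a $p'$-subgroup of the connected solvable group $T_jQ$. It therefore lies in a maximal torus of $T_jQ$ \cite[Theorem~10.6]{borel}. This is a maximal torus of $L$, so it contains $z$, and we contradict Lemma~\ref{l: toral}. Hence
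\begin{equation}\label{e: nontoral}
\bar t_i\notin\bar T_j\quad\text{and}\quad\bar t_j\notin\bar T_i,
\end{equation}
and in particular $i\ne j$. Conjugation by $Q^F$ does not alter images in $P/Q$, so we also have $\bar t_j\in Y_i$ and $\bar t_i\in Y_j$.

For each $\{i,j\}$ satisfying \eqref{e: nontoral}, let $A_{ij}$ be the event that $\bar t_j\in Y_i$ and $\bar t_i\in Y_j$. It suffices to show that all these events can be avoided.

\smallskip\noindent{\bf The local lemma.}
Let $\{i,j\}$ satisfy \eqref{e: nontoral}, and write $\bar t_i=vyv'$ in Bruhat normal form in $P/Q$, where $y$ normalizes $\bar T_j$. By uniqueness, an element of $\bar T_j$ centralizing $\bar t_i$ centralizes each of the three factors. If $v$ or $v'$ is non-trivial, the element lies in the kernel of a fixed root. Otherwise $y\notin\bar T_j$, and the element lies in the kernel of $\alpha-y\alpha$ for a fixed root $\alpha\ne y\alpha$. So by Lemma~\ref{l: character}, $\bar t_i$ has at least $\delta q$ conjugates under $T_j^F$.

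The group $T_j^F$ centralizes $t_j$ and preserves the distribution of $u_j$. All of these conjugates therefore have the same probability of lying in $Y_j$, and this probability is at most $M/(\delta q)$. Since $u_i$ and $u_j$ are independent and the $\bar t_j$ are distinct, for each $i$ we have
\[
\sum_j\PP(A_{ij})\le\frac{M}{\delta q}\sum_j\PP(\bar t_j\in Y_i)\le\frac{M^2}{\delta q}\le\frac18,
\]
provided that $q_0(r)\ge8|W|^{2r+2}/\delta$.

The event $A_{ij}$ is mutually independent of the events involving neither $i$ nor $j$, and the remaining events have probabilities summing to at most $1/4$. Put $x_A=2\PP(A)$ for each event $A$. Then $\PP(A)\le x_A\prod(1-x_{A'})$, where $A'$ runs over the events sharing an index with $A$. By the Lov\'asz local lemma \cite[Lemma~5.1.1]{as}, with positive probability none of the events occurs.
\end{proof}

Counting the $F$-stable maximal tori in each $B$, and using \eqref{e: average}, we can write the answer as
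\begin{equation}\label{e: formula}
|\cB|=\frac1{|W|}\sum_{w\in W\phi}\frac{|G^F|}{|T_w^F|}\sum_{\Psi^+}q^{-|\Psi^+|}.
\end{equation}
Here $\Psi^+$ runs over the $w$-stable positive systems of the root systems of those members of $\cC$ that contain $T_w$.

\section{Questions}\label{s: questions}

\subsection{Questions about exact formulae}

Questions~6.1 and~6.2 of \cite{abg} ask whether, for large $q$, the number $\omega_\infty(G^F)$ is independent of the isogeny type, whether it is a polynomial in $q$, and whether its coefficients are $\pm1$. Theorem~\ref{thm: exact} gives a negative answer to each of these. In what follows $p$ is fixed and $q$ is large, so that every $F$-stable Levi subgroup lies in $\cC$ by Lemma~\ref{l: levi}.

\smallskip\noindent{\bf Isogeny.}
Let $p$ be odd, and compare $\Sp_4$ with $\SO_5$. The only connected centralizers of semisimple elements that are not Levi subgroups have type $A_1A_1$. They correspond to the non-degenerate $4$-spaces in the orthogonal module. For $\SO_5$, all the $F$-stable ones lie in $\cC$. For $\Sp_4$, such a group lies in $\cC$ only if $F$ preserves both factors, that is, only if the $4$-space has plus type. There are $q^2(q^2-1)/2$ spaces of minus type, and each gives a group with $q^2+1$ Borel subgroups that are $F$-stable. Thus
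\[
\omega_\infty(\SO_5(q))-\omega_\infty(\Sp_4(q))=\tfrac12q^2(q^4-1).
\]

\smallskip\noindent{\bf Polynomiality.}
Let $G$ have type $G_2$, with $p>3$, and let $q\equiv\varepsilon\pmod3$ with $\varepsilon=\pm1$. The Levi subgroups and the centralizers of involutions contribute to \eqref{e: formula} a rational function of $q$ that does not depend on $\varepsilon$. The other members of $\cC$ have type $A_2$. They form one $G^F$-class, with $C^F$ equal to $\SL_3(q)$ if $\varepsilon=1$ and to $\SU_3(q)$ if $\varepsilon=-1$. They contribute
\[
\frac{|G^F|}{2|B^F|}=\frac{q^3(q+1)(q^6-1)}{2(q-\varepsilon)}.
\]
So no single polynomial gives $\omega_\infty(G_2(q))$ for all large powers $q$ of $5$.

\smallskip\noindent{\bf Coefficients.}
For $\SL_3$ we sum over the tori, the Levi subgroups of semisimple rank $1$, and $G$ itself. This gives
\begin{align*}
\omega_\infty(\SL_3(q))&=q^6+q^2(q^2+q+1)(q+1)+(q^2+q+1)(q+1)\\
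&=q^6+q^5+2q^4+3q^3+3q^2+2q+1.
\end{align*}

\subsection{Open questions}

Outside case~(2) of Theorem~\ref{thm: exact}, our threshold for $q$ depends on the characteristic as well as the rank. Condition~(1) fails, for instance, when $q$ is a Fermat prime.

\begin{question}
Is $\omega_\infty(G^F)=|\cB|$ whenever $q$ exceeds a bound depending only on~$r$?
\end{question}

We have not determined the best values of $D$ and $E$ in Theorem~\ref{thm: conjecture}. By Theorem~\ref{thm: asymptotic}, the ratio $\omega_c(G^F)/N$ can be far from $1$ only for small $q$.

\begin{question}
For fixed $q$ and $c$, does $\omega_c(G^F)/N$ converge as the rank tends to infinity in each family of classical groups?
\end{question}

\end{document}
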